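\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
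\numberwithin{equation}{section}

\title{Lyapunov spectrum via the invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Furman used boundary theory to prove simplicity and continuity
of the Lyapunov spectrum, and positivity of the drift, for cocycles in
semi-simple Lie groups whose past and future are asymptotically independent.

We give a short proof of their theorem in full. The main step plays the top
Oseledets subspace, which depends on the past, against the top Oseledets
quotient, which depends on the future. It uses Ledrappier's invariance
principle, which we derive from Pinsker's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an invertible ergodic measure preserving transformation $T$ of a standard
probability space $(X,\calX,m)$, and a Euclidean space $V$ of dimension $d\ge1$.
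For $a\in\GL(V)$ put $|a|=\log\max\{\|a\|,\|a^{-1}\|\}$, and call a measurable
map $A:X\to\GL(V)$ \textbf{integrable} if $\int|A|\dd m<\infty$.
Like any group valued map, $A$ generates a cocycle $(A_n)_{n\in\bbZ}$ by the rules
$A_1=A$ and $A_{n+l}(x)=A_l(T^nx)A_n(x)$.
The \textbf{Lyapunov exponents} of an integrable $A$ are the a.e.\ constant limits
\begin{equation}\label{e:exponents}
    \lambda_i=\lim_{n\to\infty}\frac1n\log s_i(A_n(x))\qquad(1\le i\le d),
\end{equation}
where $s_1\ge\dots\ge s_d$ denote the singular values.

Now let $G$ be a connected semi-simple real Lie group with finite center, and let
$\kappa:G\to\fra^+$ be the Cartan projection to a closed Weyl chamber.
Put $|g|=|\Ad g|$ for $g\in G$. A map $F:X\to G$ with $\int|F|\dd m<\infty$
has a \textbf{Lyapunov spectrum}
\[
    \Lambda_F=\lim_{n\to\infty}\frac1n\kappa(F_n(x))\in\fra^+.
\]
The spectrum is \textbf{simple} if it lies in the open chamber $\fra^{++}$,
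and $F$ has \textbf{positive drift} if $\Lambda_F\ne0$.
Our aim is a short proof of the criterion of Bader and Furman \cite{BF}
for these properties.

\subsection{Statement of the main results}\hfill{}\\
We use the terminology of \cite{BF}. A \textbf{Greg} $(X,\calX,m,T,w,\Gamma)$
consists of an invertible measure preserving transformation $T$ of a standard
probability space, a locally compact second countable group $\Gamma$, and a measurable
map $w:X\to\Gamma$. Only the joint law of the maps $w\circ T^n$, $n\in\bbZ$,
matters below. So we pass to a factor and assume that they generate $\calX$.

Equip $\Gamma$ with a probability measure in the Haar class.
A random point $(x,g)\in X\times\Gamma$ defines a random path
\[
    \gamma_n=w_n(x)g^{-1}\qquad(n\in\bbZ).
\]
Let $(E_+,\eta_+)$ and $(E_-,\eta_-)$ be the spaces of ergodic components of the
one-sided shifts acting on the half paths $(\gamma_n)_{n\ge0}$ and $(\gamma_n)_{n<0}$,
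and let $\beta_\pm:X\times\Gamma\to E_\pm$ be the quotient maps.
Thus the functions of $\beta_\pm$ are exactly the shift invariant functions of the
corresponding half path.

\begin{defn}[\cite{BF}]
The Greg is \textbf{Apafic} (for asymptotic past and future independence)
if the joint law of $(\beta_-,\beta_+)$ has the same null sets as $\eta_-\times\eta_+$.
\end{defn}

In this case $T$ is ergodic (Corollary~\ref{C:ergodic}).
Representations of $\Gamma$, into $G$ or into $\GL(V)$, are assumed to be continuous, and
$\Hom(\Gamma,G)$ carries the compact-open topology.
A representation $\rho$ is \textbf{integrable} if $|\rho\circ w|\in L^1(m)$.
A set $\Sigma$ of representations is \textbf{uniformly integrable} if
$\sup_{\rho\in\Sigma}\int_Y|\rho\circ w|\dd m\to0$ as $m(Y)\to0$.
All we use of \textbf{Zariski density} of $\rho:\Gamma\to G$ is that a polynomial
which vanishes on $\Ad\rho(\Gamma)$ vanishes on $\Ad G$.

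\begin{mthm}[Bader--Furman]\label{T:main}\hfill{}\\
Let $(X,\calX,m,T,w,\Gamma)$ be an Apafic Greg, $G$ a connected semi-simple real
Lie group with finite center, and $\rho:\Gamma\to G$ an integrable representation.
\begin{enumerate}
    \item If $\rho$ is Zariski dense, then $\Lambda_{\rho\circ w}\in\fra^{++}$.
    \item If $\rho$ is Zariski dense and belongs to a uniformly integrable set
    $\Sigma\subset\Hom(\Gamma,G)$, then the map $\Sigma\to\fra^+$,
    $\rho'\mapsto\Lambda_{\rho'\circ w}$, is continuous at $\rho$.
    \item If $\Lambda_{\rho\circ w}=0$, then $\rho(\Gamma)$ lies in a compact
    extension of a solvable subgroup of $G$.
\end{enumerate}
\end{mthm}

Each part follows from a statement about matrices. Recall that
$\rho:\Gamma\to\GL(V)$ is \textbf{strongly irreducible} if $\rho(\Gamma)$ permutes
no non-empty finite family of non-zero proper subspaces.
We write $Z_\rho$ for the Zariski closure of the cone $\bbR\cdot\rho(\Gamma)$
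in the real vector space $\End(V)$.

\begin{mthm}\label{T:linear}\hfill{}\\
Let $(X,\calX,m,T,w,\Gamma)$ be an Apafic Greg, $\rho:\Gamma\to\GL(V)$ an integrable
representation, and $\lambda_1(\rho)\ge\dots\ge\lambda_d(\rho)$ the exponents of $\rho\circ w$.
\begin{enumerate}
    \item If $\rho$ is strongly irreducible, then the multiplicity of $\lambda_1(\rho)$
    is the least rank of a non-zero element of $Z_\rho$.
    \item If $\rho$ is strongly irreducible and is the pointwise limit of a uniformly
    integrable sequence $\rho_i$, then $\lambda_1(\rho_i)\to\lambda_1(\rho)$.
    \item If $\lambda_1(\rho)=\lambda_d(\rho)$, then every non-empty closed
    $\Gamma$-invariant subset of the projective space $\bbP V$ carries a
    $\Gamma$-invariant probability measure.
\end{enumerate}
\end{mthm}

\subsection{Background and context}\hfill{}\\
For independent matrices, positivity of the drift is due to Furstenberg \cite{Fur},
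simplicity to Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM},
and continuity in the irreducible case to Furstenberg--Kifer \cite{FK} and
Hennion \cite{Hen}. Simplicity criteria over symbolic systems were given by
Bonatti--Viana \cite{BV} and Avila--Viana \cite{AV1}.
Following Guivarc'h--Raugi, Eskin--Matheus \cite{EM} obtained conformal structures
on the Oseledets subspaces of strongly irreducible cocycles over random walks.

The approach of \cite{BF} was outlined in \cite{BF:icm} and has since been carried
over to groupoids \cite{groupoids}. It constructs maps to the flag variety by means of relative
metric ergodicity and algebraic representations of ergodic actions. It then shows that
stationary measures vanish on subvarieties, and converts contraction into a gap
on an induced system. For continuity it also proves that Zariski density is an open
condition. None of these steps is needed here.
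In the April 2025 version of \cite{BF}, part (3) for a disconnected Zariski closure
rests on a cocycle form of part (1) whose proof is postponed.
The argument below covers this case directly.

We start instead from Ledrappier's invariance principle \cite{Led}; see
\cite{AV2} and the survey \cite{Led:survey}. Its standard use is to separate the
extreme exponents, as in \cite{Led, BGV}, and our proof of part (3) is of that kind.
For simplicity we apply it to the top Oseledets quotient alone. The Apafi condition
then decouples this quotient from the top Oseledets subspace, and what remains is
linear algebra. This reduction is the main point of the paper.

The ingredients have earlier sources. We prove the invariance principle in full,
by adding an exponentially small noise and telescoping entropies. Smoothing in entropy
estimates goes back to \cite{Fur}. Lessa \cite{Les} combined it with mutual
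information to bound individual gaps for independent matrices, and pointed to a connection with
simplicity criteria. Gorodetski--Kleptsyn \cite{GK} add up entropies along the iterates of an
absolutely continuous measure. Lemmas~\ref{L:position} and \ref{L:similar} are
forms of classical arguments of Furstenberg. Passing conformality to the
Zariski closure is the idea behind the theorem of Gol'dsheid--Margulis as presented
in \cite[Chapter 6]{BQ}. The continuity proof follows the scheme of \cite{FK, Hen},
which is also used in \cite{BF}.

\subsection{Organization of the paper}\hfill{}\\
Section~\ref{sec:prelim} contains two lemmas on projective measures and states
the results that we quote. Beyond basic ergodic theory and functional analysis these are
Oseledets' theorem, Pinsker's inequality, and three facts on semi-simple groups which
serve only to deduce Theorem~\ref{T:main} from Theorem~\ref{T:linear}.

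Section~\ref{sec:gregs} puts the Apafi condition in the form that we use, and
proves the invariance principle.

Section~\ref{sec:proofs} proves Theorems~\ref{T:main} and \ref{T:linear}.

\section{Preliminaries}\label{sec:prelim}

Maps and $\sigma$-algebras are taken modulo null sets, and ``a.e.\ $\gamma$'' refers to
Haar measure. When a representation $\rho$ is fixed we often write $\gamma$ for $\rho(\gamma)$.

\subsection{The Oseledets splitting}

\begin{theorem}[Oseledets, see {\cite[Chapters 3 and 4]{Viana}}]\label{T:Oseledets}\hfill{}\\
Let $T$ be invertible and ergodic, $A:X\to\GL(V)$ integrable, and $k$ the multiplicity
of $\lambda_1$. The limits \eqref{e:exponents} exist a.e.\ and in $L^1$.
For a.e.\ $x$ the limits $\lim_{n\to\infty}\frac1n\log\|A_n(x)v\|$, $v\ne0$, exist and their set
of values is $\{\lambda_1,\dots,\lambda_d\}$. Moreover $V=U(x)\oplus S(x)$, where
\[
\begin{split}
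    U(x)&=\Big\{v\ \Big|\ \limsup_{n\to\infty}\tfrac1n\log\|A_{-n}(x)v\|\le-\lambda_1\Big\},\\
    S(x)&=\Big\{v\ \Big|\ \limsup_{n\to\infty}\tfrac1n\log\|A_{n}(x)v\|<\lambda_1\Big\}.
\end{split}
\]
These subspaces depend measurably on $x$, and $\dim U(x)=k$, $A(x)U(x)=U(Tx)$, $A(x)S(x)=S(Tx)$.
\end{theorem}

\subsection{Families of measures}\hfill{}\\
Let $\calM$ be the set of measurable maps $\nu:X\to\Prob(\bbP V)$, $x\mapsto\nu_x$.
Through the pairing
\[
    \langle\nu,\phi\rangle=\int_X\int_{\bbP V}\phi(x,\ell)\dd\nu_x(\ell)\dd m(x)
\]
it is a convex, weak-* compact, metrizable subset of the unit ball of the dual of
$L^1(X,C(\bbP V))$. Let $T_A(x,\ell)=(Tx,A(x)\ell)$. We call $\nu$
\textbf{$A$-equivariant} if $\nu_{Tx}=A(x)_*\nu_x$ a.e. Equivalently,
$\langle\nu,\phi\circ T_A\rangle=\langle\nu,\phi\rangle$ for all $\phi$.

Put $\sigma_A(x,[v])=\log(\|A(x)v\|/\|v\|)$. In the setting of Theorem~\ref{T:Oseledets},
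the $T_A$-Birkhoff averages of $\sigma_A$ tend to $\lambda_1$ whenever $v\notin S(x)$.
So, by the ergodic theorem, an $A$-equivariant $\nu$ satisfies
\begin{equation}\label{e:formula}
    \nu_x(\bbP S(x))=0\ \text{ a.e.}\qquad\Longrightarrow\qquad
    \langle\nu,\sigma_A\rangle=\lambda_1.
\end{equation}

\subsection{Two lemmas on projective measures}

\begin{lemma}\label{L:position}\hfill{}\\
Let $\rho:\Gamma\to\GL(V)$ be strongly irreducible, $\nu\in\Prob(\bbP V)$, and
$W\subsetneq V$ a subspace. If $\nu(\bbP(\gamma^{-1}W))=c$ for a.e.\ $\gamma$, then $c=0$.
\end{lemma}

\begin{proof}
The set $D$ of $\gamma$ for which the equality holds is dense in $\Gamma$.
Let $\theta\in V^*$ be a non-zero functional vanishing on $W$.
No finite union $Y$ of proper subspaces of $V^*$ contains all $\theta\gamma$, $\gamma\in D$.
Otherwise $Y$ would contain the whole orbit of $\theta$. Then $\bigcap_{\gamma\in\Gamma} Y\gamma$,
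which reduces to a finite intersection, would be a non-zero invariant finite union of
proper subspaces. The annihilators of its maximal subspaces would contradict strong irreducibility.

We can therefore choose $\gamma_1,\gamma_2,\ldots\in D$ so that no $\theta\gamma_n$ lies in
a subspace spanned by at most $d-1$ of its predecessors. Any $d$ of these functionals form a
basis of $V^*$, so a line lies in at most $d-1$ of the subspaces $\gamma_n^{-1}W$.
Integrating with respect to $\nu$ gives $Nc\le d-1$ for every $N$.
\end{proof}

A linear map $L$ between Euclidean spaces of the same dimension is a \textbf{similarity}
if $L^*L$ is a scalar. A similarity is either zero or invertible, and the similarities
form a Zariski closed cone.

\begin{lemma}\label{L:similar}\hfill{}\\
Suppose that $\nu\in\Prob(\bbP V)$ gives no mass to proper projective subspaces.
Then, for some inner product on $V$, every $a\in\GL(V)$ with $a_*\nu=\nu$ is a similarity.
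\end{lemma}

\begin{proof}
It suffices to show that the group of all such $a$ with $|\det a|=1$ is bounded,
since it then preserves an inner product. If it is not, it contains a sequence for which
$a_n/\|a_n\|$ converges to a singular $b\ne0$. As $\nu(\bbP\ker b)=0$, we have
$a_n\ell\to b\ell$ for $\nu$-a.e.\ $\ell$. So $\nu=\lim(a_n)_*\nu$ is carried by
$\bbP(bV)$, a contradiction.
\end{proof}

\subsection{Entropy}\hfill{}\\
Let $u$ be a random vector in $\bbR^k$ with $\bbE\log(1+\|u\|)<\infty$. Suppose that, given a
$\sigma$-algebra $\calG$, it has a conditional density $p_\calG$ bounded by a constant $M$.
Put $h(u\mid\calG)=-\bbE\log p_\calG(u)$. We need three properties.
\begin{itemize}
    \item[(H1)] $-\log M\le h(u\mid\calG)\le C_k+(k+1)\,\bbE\log(1+\|u\|)$, where $C_k$ depends only on $k$.
    \item[(H2)] If $b$ is a $\calG$-measurable matrix with $|\det b|=1$, then $h(bu\mid\calG)=h(u\mid\calG)$.
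    \item[(H3)] If $\calG'\subset\calG$ and $f$ is a measurable function with $|f|\le1$, then
    \[
        \big\|\bbE(f(u)\mid\calG)-\bbE(f(u)\mid\calG')\big\|_2^2
        \le2\big(h(u\mid\calG')-h(u\mid\calG)\big).
    \]
\end{itemize}
The lower bound in (H1) is clear. The upper bound is Jensen's inequality
$\bbE\log(q(u)/p_\calG(u))\le0$ for the probability density $q(y)$ proportional to
$(1+\|y\|)^{-k-1}$. Property (H2) is a change of variables.
In (H3) the difference of entropies equals $\bbE\int p_\calG\log(p_\calG/p_{\calG'})$,
and the two conditional expectations differ by at most $\int|p_\calG-p_{\calG'}|$.
So (H3) follows from Pinsker's inequality (see \cite{CT}), which says that
$(\int|p-q|)^2\le2\int p\log(p/q)$ for probability densities $p,q$.

\subsection{Semi-simple Lie groups}\hfill{}\\
Let $G=K\exp(\fra^+)K$ be as in the introduction, $\Pi\subset\fra^*$ the set of simple
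restricted roots, and $P$ a minimal parabolic subgroup.
For (G1) and (G2) see \cite{Tits} and \cite[Chapter 6]{BQ}.
\begin{itemize}
    \item[(G1)] Every finite dimensional real representation $\tau$ of $G$ has an inner
    product for which the singular values of $\tau(g)$ are the numbers $e^{\chi(\kappa(g))}$,
    where $\chi$ runs over the restricted weights of $\tau$, with multiplicity.
    \item[(G2)] For every $\alpha\in\Pi$ there is an irreducible representation $\tau_\alpha$ of $G$,
    polynomial in $\Ad g$, whose highest restricted weight $\chi_\alpha$ has multiplicity one and is a
    positive multiple of the fundamental weight of $\alpha$. In particular the $\chi_\alpha$ form a
    basis of $\fra^*$, and the reflection in $\alpha$ takes $\chi_\alpha$ to a weight
    $\chi_\alpha-c_\alpha\alpha$ of $\tau_\alpha$ with $c_\alpha>0$.
    \item[(G3)] The compact space $G/P$ embeds equivariantly in the projective space of a
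    representation of $G$. The stabilizer in $G$ of a probability measure on $G/P$ is a
    compact extension of a solvable group (Moore \cite{Moore}; see \cite[3.2.22]{Zimmer}).
\end{itemize}
By (G1), $|\tau(g)|\le C\|\kappa(g)\|+C$ for every $\tau$, and a reverse inequality of the same
form holds if $\ker\tau$ is finite. Hence integrability and uniform integrability pass from $\rho$ to
$\tau\circ\rho$, and their meaning does not change if $\Ad$ is replaced by another representation
with finite kernel. Also, the exponents of $\tau\circ F$ are the numbers $\chi(\Lambda_F)$,
and the top exponent of $\tau_\alpha\circ F$ is $\chi_\alpha(\Lambda_F)$.

\section{Apafic Gregs}\label{sec:gregs}

From now on $(X,\calX,m,T,w,\Gamma)$ is an Apafic Greg.

\subsection{Past and future}\hfill{}\\
Let $\calF_j$ be the $\sigma$-algebra generated by the maps $w\circ T^n$ with $n\ge j$.
Then $\calF_j=T^{-j}\calF_0$, and $\calF_j$ increases to $\calX$ as $j\to-\infty$.
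The \textbf{future} is $\calF_+=\calF_0$. The \textbf{past} $\calF_-$ is generated by the
maps $w\circ T^n$ with $n<0$. A map $f$ from $X$ to a $\Gamma$-space is \textbf{equivariant}
if $f(Tx)=w(x)f(x)$ a.e.

The Apafi condition enters only through the following lemma.

\begin{lemma}[Decoupling]\label{L:decouple}\hfill{}\\
Let $Y_\pm$ be standard Borel $\Gamma$-spaces, $f_\pm:X\to Y_\pm$ equivariant
$\calF_\pm$-measurable maps, and $R\subset Y_-\times Y_+$ a Borel set invariant under the
diagonal action. If $(f_-(x),f_+(x))\in R$ for a.e.\ $x$, then for $m\times m$-a.e.\ $(x,x')$
\[
    (\gamma f_-(x),f_+(x'))\in R\qquad\text{for a.e.\ }\gamma\in\Gamma.
\]
\end{lemma}

\begin{proof}
In terms of the path $\gamma_n=w_n(x)g^{-1}$ we have
\[
    w(T^nx)=\gamma_{n+1}\gamma_n^{-1},\qquad
    gf_\pm(x)=\gamma_n^{-1}f_\pm(T^nx)\qquad(n\in\bbZ).
\]
Taking $n=0$ in the second identity shows that $gf_+(x)$ is a function of $(\gamma_n)_{n\ge0}$, and taking
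$n=-1$ shows that $gf_-(x)$ is a function of $(\gamma_n)_{n<0}$. The same identity shows that
these functions are shift invariant. Hence $gf_\pm(x)=\psi_\pm(\beta_\pm(x,g))$ for some
Borel maps $\psi_\pm:E_\pm\to Y_\pm$.

As $R$ is invariant, $(\psi_-\times\psi_+)^{-1}(R)$ is conull for the joint law of
$(\beta_-,\beta_+)$, and therefore for $\eta_-\times\eta_+$. This says that
$(gf_-(x),g'f_+(x'))\in R$ for a.e.\ $(x,g,x',g')$.
Now put $\gamma=g'^{-1}g$ and use the invariance of $R$ and Fubini's theorem.
\end{proof}

\begin{cor}\label{C:ergodic}
The transformation $T$ is ergodic.
\end{cor}

\begin{proof}
An invariant set $Y$ is approximated by sets depending on finitely many of the $w\circ T^n$, and
equally well by their translates under powers of $T$. So $Y$ belongs to both $\calF_-$ and $\calF_+$.
Lemma~\ref{L:decouple}, for $f_\pm=1_Y$, the trivial action on $\{0,1\}$ and the diagonal $R$,
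gives $1_Y(x)=1_Y(x')$ for a.e.\ $(x,x')$.
\end{proof}

Let $A=\rho\circ w$ for an integrable $\rho:\Gamma\to\GL(V)$. The formulas in
Theorem~\ref{T:Oseledets} show that $U$ is $\calF_-$-measurable and $S$ is $\calF_+$-measurable.
Denote by $\calM_-\subset\calM$ the set of $\calF_-$-measurable families. It is convex, and it is
closed because $L^2(\calF_-)$ is weakly closed in $L^2(\calX)$.

\begin{lemma}\label{L:exist}\hfill{}\\
Let $C(x)\subset\bbP V$ be an equivariant $\calF_-$-measurable family of non-empty closed sets.
Then there is an equivariant $\nu\in\calM_-$ with $\nu_x(C(x))=1$ a.e.
\end{lemma}

\begin{proof}
The families in $\calM_-$ carried by $C$ are those which annihilate the function
$\operatorname{dist}(\ell,C(x))$. They form a compact convex set, which is non-empty by
measurable selection. It is preserved by the continuous affine map that takes $\nu$ to the family
$x\mapsto A(T^{-1}x)_*\nu_{T^{-1}x}$. The Markov--Kakutani theorem gives a fixed point.
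\end{proof}

\subsection{The invariance principle}

\begin{prop}[Ledrappier \cite{Led}]\label{P:invariance}\hfill{}\\
Let $B:X\to\GL_k(\bbR)$ be integrable and $\calF_+$-measurable, and suppose that all its Lyapunov
exponents are equal. Then every measurable $B$-equivariant family $\mu:X\to\Prob(\bbP\bbR^k)$ is
$\calF_+$-measurable.
\end{prop}

\begin{proof}
After dividing $B$ by $|\det B|^{1/k}$ we have $|\det B|=1$. The exponents are still equal and their sum is zero, so
\begin{equation}\label{e:slow}
    \tfrac1n\log\|B_n(x)^{\pm1}\|\to0\qquad\text{a.e.\ and in }L^1.
\end{equation}
Fix a continuous $f:\bbP\bbR^k\to[-1,1]$, viewed also as a function of non-zero vectors, and put
$\varphi(x)=\int f\dd\mu_x$. We will show that
\begin{equation}\label{e:goal}
    \bbE(\varphi\mid\calF_{-l})=\bbE(\varphi\mid\calF_0)\qquad(l\ge1).
\end{equation}
This suffices: letting $l\to\infty$ shows that $\varphi$ is $\calF_0$-measurable, for every $f$.

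Choose $x$ with law $m$, and then a unit vector $v$ whose direction has law $\mu_x$.
Independently, choose $z$ uniformly in the unit ball of $\bbR^k$, whose volume we denote by $\omega$.
Fix $l\ge1$ and $\epsilon>0$, and let $n\to\infty$ through the multiples of $l$. Define
\[
    u_j=B_j(x)(v+e^{-\epsilon n}z),\qquad h_j=h(u_j\mid\calF_j)\qquad(0\le j\le n).
\]
Given $(x,v)$, the vector $u_j$ is uniform in an ellipsoid of volume $\omega e^{-k\epsilon n}$.
So its density given any sub-$\sigma$-algebra of $\calX$ is at most $\omega^{-1}e^{k\epsilon n}$.
Also $1+\|u_j\|\le3\|B_j(x)\|$. By (H1) and \eqref{e:slow}, all the $h_j$ are finite and
\[
    h_n-h_0\le k\epsilon n+o(n).
\]
Hence there is $j=j(n)\in\{l,2l,\dots,n\}$ with $h_j-h_{j-l}\le kl\epsilon+o(1)$.
Now $u_j=B_l(T^{j-l}x)u_{j-l}$, and the matrix here is $\calF_{j-l}$-measurable.
So $h(u_j\mid\calF_{j-l})=h_{j-l}$ by (H2). Since $\calF_j\subset\calF_{j-l}$, (H3) gives
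\begin{equation}\label{e:pinsker}
    \big\|\bbE(f(u_j)\mid\calF_{j-l})-\bbE(f(u_j)\mid\calF_j)\big\|_2^2\le2kl\epsilon+o(1).
\end{equation}

It remains to remove the noise. By \eqref{e:slow}, almost surely
\[
    \frac{\|u_j-B_j(x)v\|}{\|B_j(x)v\|}
    \le e^{-\epsilon n}\max_{0\le i\le n}\|B_i(x)\|\,\|B_i(x)^{-1}\|\longrightarrow0.
\]
As $f$ is bounded and uniformly continuous on $\bbP\bbR^k$, we get $\|f(u_j)-f(B_jv)\|_2\to0$.
So \eqref{e:pinsker} holds with $B_jv$ in place of $u_j$. By equivariance,
$\bbE(f(B_jv)\mid\calX)=\varphi\circ T^j$. Shifting by $T^{-j}$, we obtain
\[
    \big\|\bbE(\varphi\mid\calF_{-l})-\bbE(\varphi\mid\calF_0)\big\|_2^2\le2kl\epsilon+o(1).
\]
The left side depends on neither $n$ nor $\epsilon$, and \eqref{e:goal} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Each proof starts from an equivariant family of measures that depends on the past,
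and decouples it from an object that depends on the future.
\begin{itemize}
    \item For simplicity, this object is the image of the family in $\bbP(V/S(x))$.
    \item For continuity, it is the subspace $S(x)$.
    \item For the drift, it is the family itself.
\end{itemize}
In the proofs of Theorem~\ref{T:linear} we put $A=\rho\circ w$, and take $k$, $U(x)$, $S(x)$ from
Theorem~\ref{T:Oseledets}.

\subsection{Part (1) -- simplicity of the spectrum}\label{sub:simple}

\begin{proof}[Proof of Theorem~\ref{T:linear}.(1)]
Any limit point of $A_n(x)/\|A_n(x)\|$, for a typical $x$, is a non-zero element of $Z_\rho$, and by
\eqref{e:exponents} its rank is at most $k$. We must show that every non-zero element
of $Z_\rho$ has rank at least $k$.

\smallskip
\emph{Step 1: a measure that is seen from both the past and the future.}
Lemma~\ref{L:exist} provides an equivariant $\nu\in\calM_-$ with $\nu_x(\bbP U(x))=1$.
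Let $\Gr(V)$ be the space of all subspaces of $V$, and let $\bar\nu_x\in\Prob(\Gr(V))$ be the image of
$\nu_x$ under $\ell\mapsto\ell+S(x)$. The family $\bar\nu$ is equivariant. We claim that it is
$\calF_+$-measurable.

Choose, as a Borel function of $S(x)$, a linear map $p(x):V\to\bbR^k$ which has kernel $S(x)$ and
is isometric on $S(x)^\perp$. Define $B:X\to\GL_k(\bbR)$ by
\[
    B(x)p(x)=p(Tx)A(x).
\]
Then $B$ is $\calF_+$-measurable and $|B|\le|A|$. Every non-zero vector of $\bbR^k$ has the form $p(x)v$
with $0\ne v\in U(x)$, and $B_n(x)p(x)v=p(T^nx)A_n(x)v$. By recurrence, the angle between $U(T^nx)$ and
$S(T^nx)$ is bounded below along a subsequence, so this vector grows at the rate $\lambda_1$.
Thus all the exponents of $B$ equal $\lambda_1$. By Proposition~\ref{P:invariance}, the
$B$-equivariant family $p(x)_*\nu_x$ is $\calF_+$-measurable. Its image under
$\ell\mapsto p(x)^{-1}(\ell)$ is $\bar\nu_x$, which proves the claim.

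\smallskip
\emph{Step 2: decoupling.}
Apply Lemma~\ref{L:decouple} to $f_-(x)=(U(x),\nu_x)$, to $f_+(x)=(S(x),\bar\nu_x)$, and to the invariant
Borel relation
\[
    V=U\oplus S,\qquad\nu(\bbP U)=1,\qquad\bar\nu=(\ell\mapsto\ell+S)_*\nu.
\]
Fix a typical pair $(x,x')$, and from now on write $(U,\nu)=f_-(x)$ and $(S,\bar\nu)=f_+(x')$.
We regard $\bar\nu$ as a measure on $\bbP(V/S)$. Consider the linear map
\[
    L:\End(V)\to\Hom(U,V/S),\qquad L(a)u=au+S.
\]
The conclusion of the lemma reads:
\begin{equation}\label{e:rigid}
    L(\gamma)\text{ is invertible and }L(\gamma)_*\nu=\bar\nu,\qquad\text{for a.e.\ }\gamma\in\Gamma.
\end{equation}

\smallskip
\emph{Step 3: linear algebra.}
Let $S\subset W\subsetneq V$. By \eqref{e:rigid},
$\nu(\bbP(\gamma^{-1}W))=\bar\nu(\bbP(W/S))$ for a.e.\ $\gamma$, and this constant is zero by
Lemma~\ref{L:position}. So Lemma~\ref{L:similar} applies to $\bar\nu$ and gives an inner product on $V/S$.
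Fix $\delta\in\Gamma$ satisfying \eqref{e:rigid}, and give $U$ the inner product that makes $L(\delta)$ an isometry.
For a.e.\ $\gamma$ the map $L(\gamma)L(\delta)^{-1}$ preserves $\bar\nu$, so $L(\gamma)$ is a similarity.
By continuity this holds for all $\gamma$. As the similarities form a Zariski closed cone,
\[
    L(a)\text{ is a similarity for every }a\in Z_\rho.
\]

Let $0\ne a\in Z_\rho$. By irreducibility there are $\gamma'\in\Gamma$ and $u\in U$ with $a\gamma'u\ne0$,
and then $\gamma\in\Gamma$ with $\gamma a\gamma'u\notin S$. The element $\gamma a\gamma'$ lies in $Z_\rho$,
so $L(\gamma a\gamma')$ is a non-zero similarity and has rank $k$. Hence $a$ has rank at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.(1)]
Fix $\alpha\in\Pi$ and put $\Lambda=\Lambda_{\rho\circ w}$. The representation $\tau_\alpha\circ\rho$ is
strongly irreducible. Indeed, a finite family of subspaces permuted by $\Gamma$ is permuted by $G$, by Zariski
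density, and the connected group $G$ then preserves each of its members.

By Zariski density again, the closed cone $Z_{\tau_\alpha\circ\rho}$ contains $\tau_\alpha(G)$.
For $H\in\fra^{++}$ it therefore contains
\[
    \lim_{t\to\infty}e^{-t\chi_\alpha(H)}\tau_\alpha(\exp tH),
\]
which is the projection onto the highest weight line. By Theorem~\ref{T:linear}.(1) the top exponent
$\chi_\alpha(\Lambda)$ has multiplicity one. So it is strictly larger than the exponent
$\chi_\alpha(\Lambda)-c_\alpha\alpha(\Lambda)$ given by (G2). Thus $\alpha(\Lambda)>0$ for every
$\alpha\in\Pi$, that is, $\Lambda\in\fra^{++}$.
\end{proof}

\subsection{Part (2) -- continuity}

\begin{proof}[Proof of Theorem~\ref{T:linear}.(2)]
Put $A^i=\rho_i\circ w$. By Lemma~\ref{L:exist} there is an $A^i$-equivariant $\nu^i\in\calM_-$ carried by
the top Oseledets subspace of $A^i$. By \eqref{e:formula}, $\lambda_1(\rho_i)=\langle\nu^i,\sigma_{A^i}\rangle$.
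By compactness it suffices to treat a subsequence along which $\nu^i\to\nu\in\calM_-$.

In the norm of $L^1(X,C(\bbP V))$ we have $\phi\circ T_{A^i}\to\phi\circ T_A$ for each $\phi$, by dominated
convergence. We also have $\sigma_{A^i}\to\sigma_A$ in this norm, by Vitali's theorem, because the functions
$\sup_\ell|\sigma_{A^i}(x,\ell)|=|A^i(x)|$ are uniformly integrable. Hence $\nu$ is $A$-equivariant and
\[
    \lambda_1(\rho_i)\longrightarrow\langle\nu,\sigma_A\rangle.
\]
The function $\nu_x(\bbP S(x))$ is $T$-invariant, so it equals a constant $c$.
Apply Lemma~\ref{L:decouple} to $f_-=\nu$, $f_+=S$ and the relation $\nu(\bbP S)=c$. For a typical pair
$(x,x')$ it gives $\nu_x(\bbP(\gamma^{-1}S(x')))=c$ for a.e.\ $\gamma$.
So $c=0$ by Lemma~\ref{L:position}, and $\langle\nu,\sigma_A\rangle=\lambda_1(\rho)$ by \eqref{e:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.(2)]
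The space $\Hom(\Gamma,G)$ is metrizable, so consider a sequence $\rho_i\to\rho$ in $\Sigma$.
We saw in \S\ref{sub:simple} that each $\tau_\alpha\circ\rho$ is strongly irreducible.
Theorem~\ref{T:linear}.(2) gives $\chi_\alpha(\Lambda_{\rho_i\circ w})\to\chi_\alpha(\Lambda_{\rho\circ w})$
for all $\alpha\in\Pi$, and the $\chi_\alpha$ span $\fra^*$.
\end{proof}

\subsection{Part (3) -- positivity of the drift}

\begin{proof}[Proof of Theorem~\ref{T:linear}.(3)]
Let $C\subset\bbP V$ be non-empty, closed and invariant. Lemma~\ref{L:exist} gives an equivariant
$\nu\in\calM_-$ carried by $C$. By Proposition~\ref{P:invariance} for $B=A$, it is also $\calF_+$-measurable.
Apply Lemma~\ref{L:decouple} to $f_\pm=\nu$ and the diagonal. For a typical pair $(x,x')$ we get
$\gamma_*\nu_x=\nu_{x'}$ for a.e.\ $\gamma$, and hence for all $\gamma$ by continuity.
So $\nu_x$ is $\Gamma$-invariant.
\end{proof}

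\begin{proof}[Proof of Theorem~\ref{T:main}.(3)]
Embed $G/P$ in the projective space of a representation $\tau$ of $G$. If $\Lambda_{\rho\circ w}=0$, then all
the exponents of $\tau\circ\rho\circ w$ vanish. By Theorem~\ref{T:linear}.(3), $\rho(\Gamma)$ fixes a
probability measure on $G/P$, and (G3) completes the proof.
\end{proof}

\begin{remark}
Only one half of the Apafi condition was used, namely that $\eta_-\times\eta_+$ is absolutely continuous with
respect to the joint law of $(\beta_-,\beta_+)$. Both theorems hold under this assumption.
\end{remark}

\end{document}
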